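# An exact form of Belnap's cut-elimination theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belnap's theorem and its generalisations give sufficient conditions for cut elimination that survives the addition of structural rules. We replace their conditions on principal formulas by a single derivability test. The test allows any number of principal formulas, at any depth, in any rule. It is always sufficient, and it is necessary for a class that contains the standard display calculi. We deduce a converse of Belnap's theorem, and a dichotomy for atomic axioms: over a base without weakening-like rules, they give modular cut elimination exactly when they are renamable Horn. We also show that the metatheorem for quasi proper display calculi is false as stated, and we repair it.

## 1. Introduction

### Known results

Belnap [3] proved that every display calculus satisfying eight conditions C1–C8 has cut elimination and the subformula property. We use the conditions in Wansing's form [18].

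- C1 is needed only for the subformula property.
- C2–C4, C6 and C7 say that rules are schematic in their parameters.
- C5 says that a principal formula is a whole side of its sequent.
- C8 says that a cut between two principal formulas reduces to cuts on proper subformulas.

To treat dynamic epistemic logic, Frittella, Greco, Kurz, Palmigiano and Sikimić [6, Theorem 1] replace C5 by three conditions. Only axioms may have undisplayed principal formulas (C5′), axioms are closed under display postulates (C5″), and axioms are closed under cut (C8′). They call such calculi *quasi proper*. In [7, Theorem 4.1] they extend the statement to several types and to calculi without the display property.

Restall [15] allows undisplayed principal formulas, but at most one in each rule other than an axiom. The recent metatheorem of De Domenico, Greco and Palmigiano [5] adds higher-level structural rules. All these results give sufficient conditions only.

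The characterisations in [8, 9, 17] concern structural rules added to fixed logical rules. Exact criteria for logical rules are known for certain Gentzen calculi: for rules with one principal formula [2, 4], and semantically when all of Gentzen's structural rules are present [10]. Pattinson and Schröder [13] give a sufficient criterion for Gentzen rules with several principal formulas that absorb contraction.

### New results

Call a calculus *modular* if it has cut elimination and keeps it whenever rules without principal formulas, in particular structural rules, are added. We assume only C2–C4, C6 and C7.

1. **An exact criterion (Theorem A).** One test replaces C5′, C5″, C8 and C8′. It implies modularity, with no display property and no restriction on principal formulas. For *tame* calculi (Section 4) it is equivalent to modularity.
2. **An explicit form (Theorem B).** If principal formulas can be displayed and none is repeated in both polarities, the test becomes a multicut version of C8. In particular, a tame calculus satisfying C2–C7 is modular *if and only if* it satisfies C8.
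3. **A dichotomy (Theorem C).** Quasi proper calculi were introduced to accommodate atomic axioms. Renamable Horn sets of such axioms always give modular calculi. Over a base without weakening-like rules, no other sets do.
4. **A correction (Proposition 1, Corollary 6).** As stated, [6, Theorem 1] and [7, Theorem 4.1] are false. Theorem B supplies a hypothesis that repairs the argument. The calculus D′.EAK of [6] is not affected.

We treat finitary first-level rules closed under arbitrary substitution. So we do not cover the higher-level rules of [5], or rules with restricted contexts.

Some ingredients have well-known sources. Lemma 2 is Belnap's tracing argument, done for many occurrences at once. Defining a symbol by half of its rules and deriving the other half is the idea behind Gentzen's inversion principle and definitional reflection [16]. The interaction of atomic axioms with contraction is familiar from [12, 16].

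## 2. Setting

Fix a set of types, a set of typed formulas, and a well-founded relation $\prec$ on formulas. Usually $\prec$ is the proper subformula relation.

Each type has two sorts, *precedent* and *succedent*. *Structures* are many-sorted terms. They are built from variables, structural connectives (possibly nullary), and two constants for each formula $A$: a precedent $A^-$ and a succedent $A^+$. We usually omit the signs. A connective used in both positions, such as ";", counts as two symbols. An *occurrence of $A$* always means an occurrence of one of these two constants.

A *sequent* $X\vdash Y$ consists of a precedent and a succedent structure of the same type. It may contain variables.

A *rule* $\rho$ has a finite set $\mathrm{Prem}(\rho)$ of premises and a conclusion. The only restriction is that **no variable occurs twice in the conclusion**. Its instances are obtained by substituting structures for variables. A scheme with formula letters counts as a set of rules, one for each choice of formulas.

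The formula occurrences written in the conclusion of a rule are *principal*. Those written in its premises are *side formulas*. A rule is *structural* if it contains no formulas. A *calculus* is a set of rules.

This is the formal content of C2–C4, C6 and C7. In an inference, replace each congruence class of parametric formulas by a variable. C2 and C4 make the result well sorted, C3 makes the conclusion linear, and C6 and C7 say that all instances are again inferences.

**Cuts.** Cut is not counted among the rules. As in [7], we allow the cuts

$$\frac{X\vdash A\qquad U[A^-]}{U[X]}\qquad\qquad \frac{U[A^+]\qquad A\vdash Y}{U[Y]},$$

where the *context* $U[\ ]$ is a sequent with one hole. The *usual cut*, from $X\vdash A$ and $A\vdash Y$ to $X\vdash Y$, is a special case of both. A calculus has *cut elimination* if every sequent derivable with cuts is derivable without them. Under C1 this gives the subformula property.

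**Extensions.** An *extension* of a calculus $\mathcal D$ adds structural connectives and rules without principal formulas. The new connectives need not come with display postulates. $\mathcal D$ is *modular* if all its extensions, including $\mathcal D$ itself, have cut elimination.

**Display.** The *display postulates* of a calculus are designated two-way structural rules. In each of them the premise and the conclusion contain the same variables, each exactly once.

A context $U[\ ]$ is *displayable* if, for a fresh variable $y$, display postulates transform $U[y]$ into a sequent $X\vdash y$ or $y\vdash X$. The same steps still work after a substitution, and after formula occurrences in $U$ are replaced by arbitrary structures.

A calculus has the *display property* if all its contexts are displayable. It is *weakly displaying* if the context of each principal occurrence in each rule is displayable. A cut in a displayable context can be simulated by the usual cut.

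**Marked rules.** A *left rule for $A$* is a rule together with a nonempty set of *marked* principal precedent occurrences of $A$. One rule may give several left rules. For a left rule $\sigma$, write $\sigma[W]$ for its conclusion with $W$ at all marked places. Write $\sigma\theta[W]$ for the result of first applying the substitution $\theta$ and then inserting $W$. *Right rules* are defined in the same way, using succedent occurrences.

Every definition and argument has a mirror image, obtained by exchanging precedent and succedent.

## 3. The quasi proper conditions are not sufficient

Let $\mathcal P$ be the calculus with a single formula $p$, structural connectives $\mathrm I$, ";", $<$, $>$, the axiom $p\vdash p$, and the display postulates of [6]:

$$x;y\vdash z\iff x\vdash z<y\iff y\vdash x>z,$$
$$z\vdash x;y\iff z<y\vdash x\iff x>z\vdash y.$$

It has the display property.

**Proposition 1.** *There is a quasi proper display calculus without cut elimination.*

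*Proof.* Add to $\mathcal P$ the contraction rules, from $x;x\vdash y$ to $x\vdash y$ and from $x\vdash y;y$ to $x\vdash y$. Take as axioms the closure of

$$p\vdash p,\qquad \mathrm I\vdash p;p,\qquad p;p\vdash \mathrm I$$

under display postulates and the usual cut.

Conditions C1–C4, C6 and C7 hold by inspection. Only axioms have principal formulas, so C5′ holds. Conditions C5″ and C8′ hold by construction. C8 follows from C8′, since the premises of a principal cut are axioms.

Contraction gives $\mathrm I\vdash p$ and $p\vdash\mathrm I$, so cut gives $\mathrm I\vdash\mathrm I$. Every axiom contains exactly two occurrences of $p$, because display postulates and cut preserve this property. Hence every cut-free derivable sequent contains $p$, and $\mathrm I\vdash\mathrm I$ has no cut-free derivation. ∎

By the display property, these axioms are closed under cuts in any context. So the calculus also meets the stated hypotheses of [7, Theorem 4.1]. The proofs in [6, 7] treat the ancestors of a cut formula one at a time. This fails when two ancestors are principal in the same axiom.

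## 4. The exact criterion

Fix a formula $A$ and a finite set $\Sigma$ of left rules for $A$. Add a succedent constant $g$ of the type of $A$. For finite sets $\Gamma$ of sequents, define $\Gamma\rhd_\Sigma s$ inductively.

- **(D1)** If $s\in\Gamma$, then $\Gamma\rhd_\Sigma s$.
- **(D2)** For fixed $\Gamma$, the relation is closed under instances of the rules of $\mathcal D$ and under cuts on formulas $B\prec A$.
- **(D3)** Suppose that $\Gamma\cup\mathrm{Prem}(\sigma')\rhd_\Sigma\sigma'[W]$ for each $\sigma\in\Sigma$. Here $\sigma'$ is a copy of $\sigma$ whose variables are renamed so as not to occur in $\Gamma$ or $W$. Then $\Gamma\rhd_\Sigma W\vdash g$.

Thus $W\vdash g$ may be inferred when $W$ obeys the left rules in $\Sigma$. The test asks that $g$ then obey the right rules.

> **(R$_A$)** For every finite set $\Sigma$ of left rules for $A$ and every right rule $\rho$ for $A$, we have $\mathrm{Prem}(\rho)\rhd_\Sigma\rho[g]$.

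Condition **(L$_A$)** is the mirror image, with a precedent constant $f$ in place of $g$. If $A$ has finitely many left rules, it suffices to check (R$_A$) with $\Sigma$ the set of all of them.

For example, take the usual rules for $A=B\wedge C$. Clause (D3) gives $W\vdash g$ if $W\vdash z$ follows from $B;C\vdash z$ for a fresh $z$. The test asks for $x;y\vdash g$ from $x\vdash B$ and $y\vdash C$. It is passed using cuts on $B$ and $C$.

Call $\mathcal D$ **tame** if the following hold.

- **(T1)** Every variable in a premise of a rule occurs in its conclusion.
- **(T2)** In a rule with principal formulas, each premise contains exactly one variable occurrence.
- **(T3)** If $A$ is principal in a rule and $B$ is a side formula of that rule, then $B\prec A$ and $B\vdash B$ is derivable.

The standard display calculi are tame: their operational rules have premises such as $x\vdash B$ or $B;C\vdash z$. Tameness places no restriction on axioms, or on the number and position of principal formulas.

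**Theorem A.** *Consider the following statements about a calculus $\mathcal D$.*

1. *(L$_A$) and (R$_A$) hold for every formula $A$.*
2. *$\mathcal D$ is modular.*
3. *Every extension by finitely many structural rules satisfying (T1) has cut elimination.*
4. *Every extension by finitely many rules, in which all new connectives are nullary, has cut elimination.*

*For every $\mathcal D$, (1) implies (2), and hence (3) and (4). If $\mathcal D$ is tame, all four statements are equivalent.*

*If $\mathcal D$ is weakly displaying, it suffices in (1) to have one of (L$_A$), (R$_A$) for each $A$. If $\mathcal D$ has the display property, the theorem also holds when only the usual cut is allowed.*

The extensions in (3) preserve C1, and those in (4) preserve the display property. Either class alone forces the criterion.

### 4.1 Sufficiency

Fix an extension $\mathcal E$ of $\mathcal D$, and let $N$ be the set of its cut-free derivable sequents.

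Let $M$ be a set of sequents. A structure $W$ *satisfies* a marked rule $\sigma$ *in $M$* if, for every substitution $\theta$,

$$\mathrm{Prem}(\sigma)\theta\subseteq M\quad\text{implies}\quad\sigma\theta[W]\in M.$$

When $M$ is not mentioned, it is $N$.

**Lemma 2.** *Let $\pi$ be a cut-free derivation of $s$. Suppose $W$ satisfies every left rule for $A$ obtained by marking a rule used in $\pi$. Then replacing any set of precedent occurrences of $A$ in $s$ by $W$ gives a member of $N$.*

*Proof.* Use induction on $\pi$. Let its last inference be the instance of a rule $r$ under $\theta$. Each selected occurrence is either principal or lies inside $z\theta$, for a variable $z$ of the conclusion of $r$.

Each such $z$ occurs only once in the conclusion. So making the selected replacements inside the structures $z\theta$ defines a substitution $\theta'$, which agrees with $\theta$ on all other variables.

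For each premise $H$ of $r$, the sequent $H\theta'$ arises from $H\theta$ by replacing some precedent occurrences of $A$ by $W$. By induction, $H\theta'\in N$.

If no selected occurrence is principal, apply $r$ with $\theta'$. Otherwise mark the selected principal occurrences, obtaining a left rule $\sigma$. The required sequent is $\sigma\theta'[W]$, which lies in $N$ because $W$ satisfies $\sigma$. ∎

**Lemma 3.** *If $\mathcal D$ is weakly displaying and $N$ is closed under the usual cut on $A$, then $N$ is closed under all cuts on $A$.*

*Proof.* Let $X\vdash A$ be in $N$, and let $\sigma$ be a left rule with $\mathrm{Prem}(\sigma)\theta\subseteq N$. Then $\sigma\theta[A]\in N$. Replace the marked occurrences by $X$ one at a time: display the occurrence, cut, and undo the display steps. This gives $\sigma\theta[X]\in N$.

So $X$ satisfies all left rules for $A$. By Lemma 2, $U[A^-]\in N$ implies $U[X]\in N$. The other cut is the mirror image. ∎

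**Lemma 4.** *Let $M$ be a set of sequents of $\mathcal E$, closed under the rules of $\mathcal D$ and under cuts on formulas $B\prec A$. Let $Y$ be a structure such that $W\vdash Y$ is in $M$ whenever $W$ satisfies all members of $\Sigma$ in $M$. Let $\eta$ be any substitution, extended by $g\eta=Y$. If $\Gamma\rhd_\Sigma s$ and $\Gamma\eta\subseteq M$, then $s\eta\in M$.*

*Proof.* Use induction on $\rhd_\Sigma$, for all $\eta$ at once. Clauses (D1) and (D2) are immediate.

For (D3), take $\sigma\in\Sigma$ and $\theta$ with $\mathrm{Prem}(\sigma)\theta\subseteq M$. Change $\eta$ on the variables of $\sigma'$ by sending the copy of each variable $z$ to $z\theta$. By freshness, this changes neither $\Gamma\eta$ nor $W\eta$. The induction hypothesis gives $\sigma\theta[W\eta]\in M$.

Thus $W\eta$ satisfies every member of $\Sigma$ in $M$, and so $W\eta\vdash Y$ is in $M$. ∎

*Proof that (1) implies (2).* We show by induction along $\prec$ that $N$ is closed under cuts on $A$.

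Let $\pi$ be a cut-free derivation of $A\vdash Y$. Let $\Sigma$ consist of all left rules for $A$ obtained by marking rules used in $\pi$. This set is finite. Its members come from $\mathcal D$, since the added rules have no principal formulas.

By Lemma 2, $W\vdash Y$ is in $N$ whenever $W$ satisfies all members of $\Sigma$. By the induction hypothesis, $N$ is closed under cuts on formulas $B\prec A$. So Lemma 4 applies with $M=N$. Together with (R$_A$), it shows that $Y$ satisfies every right rule for $A$.

By the mirror image of Lemma 2, $U[A^+]\in N$ implies $U[Y]\in N$. This is one of the two cuts, and (L$_A$) gives the other in the same way.

Either cut includes the usual cut. So for weakly displaying $\mathcal D$ one of the two conditions suffices, by Lemma 3. ∎

### 4.2 Necessity

Let $\mathcal D$ be tame and assume (3). By symmetry it suffices to prove (R$_A$). Fix $\Sigma$ and $\rho$, and rename variables so that the marked rules in $\Sigma\cup\{\rho\}$ have pairwise disjoint variables. Call the premises of these rules the *hypotheses*.

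We build structural rules that simulate the hypotheses and clause (D3). We then read a derivation for the test off a cut-free derivation.

**Step 1: the extension.** Let $\bar c$ list the constants $B^-$ and $B^+$ for all formulas $B$ written in the rules of $\Sigma\cup\{\rho\}$. Let $\bar u$ be a matching list of distinct new variables, with $u_c$ corresponding to $c$.

For each variable $z$ of these rules, add a connective $\hat z$ whose value has the sort of $z$. Also add a connective $\hat g$ whose value has the sort of $g$. Each new connective takes arguments of the sorts of $\bar c$. Add the following rules.

**(E1)** Let $H$ be a hypothesis. By (T2) we can write it as $H[B_1,\dots,B_k;z]$, listing all its formula occurrences and its single variable occurrence. With distinct new variables $x_i$, add

$$\frac{e_1\quad\cdots\quad e_k}{H[x_1,\dots,x_k;\hat z(\bar u)]}.$$

Here $e_i$ is $x_i\vdash u_{B_i^+}$ if the $i$th occurrence is precedent, and $u_{B_i^-}\vdash x_i$ if it is succedent.

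**(E2)** For $\sigma\in\Sigma$, form $\sigma^\flat$ from the conclusion of $\sigma$ as follows. Put a new variable $w$ at the marked places, replace every other formula constant $c$ by $u_c$, and replace each variable $z$ of $\sigma$ by $\hat z(\bar u)$. Add the single rule

$$\frac{\sigma^\flat\quad(\sigma\in\Sigma)}{w\vdash\hat g(\bar u)}.$$

These finitely many rules are structural and satisfy (T1). Their conclusions are linear; for (E1) this uses (T2). So the resulting extension $\mathcal E$ has cut elimination.

**Step 2: a derivation with cuts.** For each variable $z$ of the rules in $\Sigma\cup\{\rho\}$, fix an infinite set of variables of the same sort, called its *copies*. This set contains $z$, and different variables have disjoint sets of copies. Let $h$ replace each copy of $z$ by $\hat z(\bar c)$, and replace $g$ by $\hat g(\bar c)$.

Apply (E1) with $\bar u=\bar c$ and $x_i=B_i$. Its premises become $B_i\vdash B_i$, which are derivable by (T3). So $Hh$ is derivable for every hypothesis $H$.

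Hence $\rho[A]h$ is derivable, and so is $\sigma[A]h$ for every $\sigma\in\Sigma$. Rule (E2) with $\bar u=\bar c$ and $w=A$ now gives $A\vdash\hat g(\bar c)$. Cutting this against the marked occurrences in $\rho[A]h$ gives $\rho[g]h$.

Therefore $\rho[g]h$ has a cut-free derivation in $\mathcal E$.

**Step 3: reading back.** Call a pair $(\Gamma,s)$ *supported* if:

- $s$ is built from the symbols of $\mathcal D$, the constant $g$, and copies;
- whenever a copy $v$ of $z$ occurs in $s$, the finite set $\Gamma$ contains $H[B_1,\dots,B_k;v]$ for every hypothesis $H[B_1,\dots,B_k;z]$.

*Claim. If $(\Gamma,s)$ is supported and $sh$ has a cut-free derivation in $\mathcal E$, then $\Gamma\rhd_\Sigma s$.*

We use a lifting observation. Suppose $sh=P\theta$, where $P$ is a sequent in the language of $\mathcal D$ with no repeated variable. The map $h$ only replaces leaves by terms whose head symbol is new. So every non-variable symbol of $P$ matches a symbol already present in $s$. Since $P$ is linear, $s=P\theta'$ for a substitution $\theta'$ such that $x\theta'h=x\theta$ for all variables $x$ of $P$.

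We prove the claim by induction on the cut-free derivation.

*The last rule belongs to $\mathcal D$.* Lift its conclusion to obtain $\theta'$. By (T1), each premise $Q$ of the rule satisfies $Q\theta'h=Q\theta$, and each variable of $Q\theta'$ occurs in $s$. So $(\Gamma,Q\theta')$ is supported. Apply the induction hypothesis and (D2).

*The last rule is (E1).* By lifting, $s=H[t_1,\dots,t_k;t]$, where $th$ has head $\hat z$. So $t$ is a copy $v$ of $z$, and $\bar u$ is instantiated by $\bar c$. The $i$th premise is therefore the image under $h$ of $t_i\vdash B_i$ or of $B_i\vdash t_i$, according to polarity.

By induction, each of these sequents follows from $\Gamma$. Since $(\Gamma,s)$ is supported, $H[B_1,\dots,B_k;v]\in\Gamma$. Cuts on $B_1,\dots,B_k$ give $s$. They are allowed because $B_i\prec A$ by (T3).

*The last rule is (E2).* Then $s$ is $W\vdash g$, and $\bar u$ is instantiated by $\bar c$. For each $\sigma\in\Sigma$, form $\sigma'$ by renaming each variable to one of its copies that does not occur in $\Gamma$ or $W$.

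The corresponding premise of the inference is $\sigma'[W]h$. The pair $(\Gamma\cup\mathrm{Prem}(\sigma'),\sigma'[W])$ is supported. Apply the induction hypothesis and (D3).

This proves the claim. The pair $(\mathrm{Prem}(\rho),\rho[g])$ is supported, so $\mathrm{Prem}(\rho)\rhd_\Sigma\rho[g]$. Thus (3) implies (1).

To see that (4) implies (1), make $\hat z$ and $\hat g$ nullary, and write $c$ for $u_c$ in (E1) and (E2). The new rules may now have side formulas, but they have no principal formulas. Steps 2 and 3 are unchanged.

Finally, the cuts in Step 2 take place in instances of contexts of $\mathcal D$. If $\mathcal D$ has the display property, they can be simulated by the usual cut. This completes the proof of Theorem A. ∎

## 5. An explicit form of the criterion

Let $\mathcal D$ be weakly displaying. Call $A$ *right-linear* if no rule has two principal succedent occurrences of $A$. Define *left-linear* symmetrically. Call $A$ *one-sided* if it is right-linear or left-linear.

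If $A$ is right-linear, each right rule $\rho$ for $A$ has one marked occurrence. So display postulates transform $\rho[y]$ into a sequent $X_\rho\vdash y$. Consider the following condition on $A$.

> **(C8⁺)** For every right rule $\rho$ and left rule $\sigma$ for $A$, with variables renamed apart, $\sigma[X_\rho]$ is derivable from $\mathrm{Prem}(\rho)\cup\mathrm{Prem}(\sigma)$ using the rules of $\mathcal D$ and cuts on formulas $B\prec A$.

For left-linear $A$ use the mirror image. If $A$ is both, choose either version.

**Theorem B.** *Let $\mathcal D$ be weakly displaying, with every formula one-sided. If (C8⁺) holds for every formula, then $\mathcal D$ is modular. If $\mathcal D$ is tame, the converse holds.*

*Proof.* Assume (C8⁺), fix an extension, and define $N$ as before. We show by induction along $\prec$ that $N$ is closed under cuts on $A$. By symmetry, let $A$ be right-linear.

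Suppose $A\vdash Y$ is in $N$. Let $\rho$ be a right rule with $\mathrm{Prem}(\rho)\theta\subseteq N$. By (C8⁺) and the induction hypothesis, $X_\rho\theta$ satisfies every left rule for $A$. Lemma 2 puts $X_\rho\theta\vdash Y$ in $N$, and display postulates give $\rho\theta[Y]\in N$.

So $Y$ satisfies every right rule for $A$. By the mirror image of Lemma 2, $N$ is closed under the usual cut on $A$. Lemma 3 gives the other cuts.

Conversely, let $\mathcal D$ be tame and modular, and take $\rho,\sigma$ as in (C8⁺). Let $M$ be the set of sequents derivable from $\mathrm{Prem}(\rho)\cup\mathrm{Prem}(\sigma)$ using $\mathcal D$ and cuts on formulas $B\prec A$.

If $W$ satisfies $\rho$ in $M$, the identity substitution gives $\rho[W]\in M$. Hence $X_\rho\vdash W$ is in $M$. So the mirror image of Lemma 4 applies to the set $\{\rho\}$, with $f$ interpreted as $X_\rho$ and every variable as itself. Theorem A gives (L$_A$), and therefore $\sigma[X_\rho]\in M$. ∎

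We read C8 schematically. If two rules have conclusions $X\vdash A$ and $A\vdash Y$ with $A$ principal, then $X\vdash Y$ must be derivable from their premises using only smaller cuts.

**Corollary 5 (Belnap's theorem and its converse).** *A tame calculus satisfying C2–C7 is modular if and only if it satisfies C8.*

*Proof.* By C5 the calculus is weakly displaying, every formula is both left-linear and right-linear, and (C8⁺) is C8. ∎

Tameness cannot simply be omitted. Take $p,q\prec A$ and only two rules: from $p\vdash y$ infer $A\vdash y$, and from $x\vdash q$ infer $x\vdash A$. Then C8 fails. However, $p$ and $q$ are never principal, so Lemma 2 lets us replace them by anything. Hence in any extension every structure of the appropriate sort satisfies the rules for $A$, and Lemma 2 shows that the calculus is modular.

**Corollary 6 (the theorem of [6], repaired).** *A weakly displaying calculus satisfying C2–C4, C5′, C5″, C6–C8 and C8′ is modular, provided each formula $A$ meets one of these conditions:*

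- *(a) $A$ is both left-linear and right-linear;*
- *(b) $A$ is one-sided and is principal only in axioms.*

*Proof.* We check (C8⁺). In case (a), C5′ and C5″ allow us to assume that the conclusions of $\rho$ and $\sigma$ are $X\vdash A$ and $A\vdash Y$. Then C8 or C8′ applies.

In case (b), say $A$ is right-linear. Then $X_\rho\vdash A$ is an axiom by C5″. Display the marked occurrences of $\sigma$ one at a time and cut each against this axiom. By C5″ and C8′, every resulting sequent is an axiom, including $\sigma[X_\rho]$. ∎

Every formula of D′.EAK falls under (a).

**Example 7.** Theorem B also covers rules excluded by C5′ and by Restall's condition. Start with a calculus that has the display property, in which every formula is one-sided and satisfies (C8⁺). For a new connective $\Box$ and every term $F$ built from ";" and $\mathrm I$, add

$$\frac{F(B_1,\dots,B_n)\vdash C}{F(\Box B_1,\dots,\Box B_n)\vdash\Box C}.$$

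Each $\Box C$ is right-linear. To check (C8⁺), cut the premise of $\rho$ into the premise of $\sigma$ at the occurrences of $C$ that correspond to the marked places. Then apply the rule once. So the calculus remains modular.

**Example 8.** Theorem A goes beyond one-sided formulas. Add to $\mathcal P$ the axioms $\mathrm I\vdash p;p$ and $p;p\vdash\mathrm I$. Also add the four structural axioms

$$V;x\vdash\mathrm I,\qquad x;V\vdash\mathrm I,\qquad\text{where $V$ is }\ \mathrm I<y\ \text{ or }\ y>\mathrm I.$$

The formula $p$ is not one-sided. With $\Sigma$ the set of all left rules, (D3) infers $W\vdash g$ from

$$W\vdash p,\qquad W;p\vdash\mathrm I,\qquad p;W\vdash\mathrm I,\qquad W;W\vdash\mathrm I.$$

Taking $W=p$ gives $p\vdash g$. If $W$ is $\mathrm I<t$ or $t>\mathrm I$, the last three premises are axioms. So $\mathrm I\vdash g;t$ follows from $\mathrm I\vdash p;t$, and $\mathrm I\vdash t;g$ follows from $\mathrm I\vdash t;p$.

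Starting from $\mathrm I\vdash p;p$, we obtain $\mathrm I\vdash g;p$, $\mathrm I\vdash p;g$ and $\mathrm I\vdash g;g$. This proves (R$_p$), so the calculus is modular.

The next result shows that no decidable list of conditions can replace the test.

**Corollary 9.** *For tame calculi with finitely many formulas, connectives and rules, modularity is recursively enumerable and undecidable.*

*Proof.* By Theorem A, modularity amounts to finitely many derivability statements. So it is recursively enumerable.

For undecidability we use the word problem for finitely presented monoids [14]. Take a presentation and two words $w,w'$. For each generator $a$, introduce unary connectives with the display postulate $ax\vdash y\iff x\vdash a^\sharp y$. For each relation $u=v$, add the two-way rule $ux\vdash y\iff vx\vdash y$. With constants $\mathrm I,\mathrm J$ and a single formula $p$, add the axioms

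$$w\mathrm I\vdash p,\qquad p\vdash\mathrm J,\qquad w'\mathrm I\vdash\mathrm J.$$

By Corollary 5, this calculus is modular if and only if $w\mathrm I\vdash\mathrm J$ has a cut-free derivation. Such a derivation must start from the third axiom, since the rules preserve occurrences of $p$. Up to display postulates, its steps are exactly the replacements of a factor $u$ by $v$, or of $v$ by $u$. So it exists if and only if $w=w'$ in the monoid. ∎

## 6. Atomic axioms: a dichotomy

A *base* is a calculus $\mathcal B$ with the display property such that:

- every formula is one-sided and satisfies (C8⁺);
- atoms are principal only in the identity axioms $p\vdash p$.

A base is *non-erasing* if each rule without principal formulas is structural and has a premise with the same set of variables as its conclusion. This allows display postulates, exchange, associativity and contraction. It excludes weakening.

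Let $\mathcal G$ be a set of variable-free sequents whose formulas are all atoms. Let $\mathrm{Cl}(\mathcal G)$ be the closure of $\mathcal G$ and the identity axioms under display postulates and the usual cut. Let $\mathcal B+\mathcal G$ be $\mathcal B$ with the axioms $\mathrm{Cl}(\mathcal G)$ added. This is the way of adding atomic axioms that C5″ and C8′ prescribe.

Call $p^+$ and $p^-$ *opposite literals*, and write $\bar\ell$ for the opposite of $\ell$. Call $\mathcal G$ **renamable Horn** if one can select one literal from each opposite pair so that every member of $\mathcal G$ has at most one occurrence of a selected literal. Repeated occurrences are counted separately.

**Theorem C.** *If $\mathcal G$ is renamable Horn, then $\mathcal B+\mathcal G$ is modular for every base $\mathcal B$. If $\mathcal B$ is non-erasing, then $\mathcal B+\mathcal G$ is modular if and only if $\mathcal G$ is renamable Horn.*

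*Proof.* Suppose $\mathcal G$ is renamable Horn, and fix a selection. An identity axiom has exactly one selected occurrence. Display postulates preserve the number of selected occurrences. The two premises of a cut have at most two between them, and the cut removes one. So every member of $\mathrm{Cl}(\mathcal G)$ has at most one selected occurrence.

Hence every atom is one-sided. Condition (C8⁺) holds for atoms by the argument for Corollary 6(b). Compound formulas have the same left and right rules as in $\mathcal B$. So Theorem B gives modularity.

Now suppose that $\mathcal B$ is non-erasing and $\mathcal G$ is not renamable Horn.

*Some atom is repeated in both polarities.* Following Lewis [11], express the choice of a selection by two-literal clauses. Whenever $\ell$ and $m$ have distinct occurrences in a member of $\mathcal G$, they must not both be selected. The case $\ell=m$ is allowed. Draw the implication edges $\ell\to\bar m$ and $m\to\bar\ell$.

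By compactness, some finite set of these clauses is unsatisfiable. A finite set of two-literal clauses is unsatisfiable exactly when some literal and its opposite are reachable from each other along implication edges [1]. So there is an atom $p$ with paths from $p^+$ to $p^-$ and from $p^-$ to $p^+$.

If there is a path of positive length from $\ell$ to $k$, then some member of $\mathrm{Cl}(\mathcal G)$ has distinct occurrences of $\ell$ and $\bar k$. For a single edge this holds by definition. To extend a path by an edge $k\to k'$, take a member of $\mathcal G$ with distinct occurrences of $k$ and $\bar{k'}$. Display $k$ there, display $\bar k$ in the sequent already constructed, and cut.

So there are axioms $S[p^+,p^+]$ and $T[p^-,p^-]$, where the brackets indicate two distinct occurrences.

*An extension without cut elimination.* Add a succedent constant $g$ and the single rule

$$\frac{T[x,x]}{x\vdash g}.$$

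It gives $p\vdash g$, and two cuts then give $S[g,g]$.

Call a sequent *bad* if it contains no compound formula and at least two occurrences of $g$. Every cut-free inference with a bad conclusion has a bad premise:

- The members of $\mathrm{Cl}(\mathcal G)$ contain no $g$, so they are not bad.
- A rule with a compound principal formula cannot have a bad conclusion.
- Every other rule of $\mathcal B$ is structural and has a premise with the same variables as its linear conclusion. In any instance, that premise has no new formulas and at least as many occurrences of $g$.
- If the new rule has a bad conclusion $W\vdash g$, then $W$ contains $g$. So $T[W,W]$ is bad.

Derivations are finite, so no bad sequent has a cut-free derivation. Since $S[g,g]$ is bad, the extension lacks cut elimination. ∎

For finite $\mathcal G$, the Horn condition is decidable in polynomial time, by the reduction to two-literal clauses above.

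The proofs in [6, 7] tacitly assume that an axiom contains the cut formula in both polarities. That assumption alone does not repair them. Take $\mathcal B=\mathcal P$ and let $\mathcal G$ consist of $p\vdash p;p$ and $p;p\vdash p$. Every member of $\mathrm{Cl}(\mathcal G)$ contains $p$ in both polarities, but $\mathcal G$ is not renamable Horn. The extension constructed above satisfies C2–C4, C5′, C5″, C6–C8 and C8′, and it lacks cut elimination.

Theorem C also applies to actions that change facts, which the atom axioms of [6] exclude. In the notation of [6], an action $\alpha$ performing $p:=q\wedge r$ is described by

$$\{\alpha\}p\vdash q,\qquad\{\alpha\}p\vdash r,\qquad q;r\vdash\{\alpha\}p.$$

Any family of such conjunctive assignments is Horn, so it gives a modular calculus over every base. The action $p:=\neg p$ is described by $p;\{\alpha\}p\vdash\mathrm I$ and $\mathrm I\vdash p;\{\alpha\}p$. These axioms are not renamable Horn, so they give a non-modular calculus over every non-erasing base.
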